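\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{claim}[equation]{Claim}

\newcommand{\cB}{\mathcal B}
\newcommand{\hd}{\hat\delta}

\begin{document}

\title{Six-cycles in spherical Deligne complexes of type $D_n$\\
via turning numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give one short proof of Huang's two theorems on centers and quasi-centers
of 6-cycles in the Artin complex of type $D_n$. The proof shows that every
zigzag 6-cycle has a quasi-center for all $n\ge 3$. This is Huang's form of a
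conjecture of Haettel, which he proved for $n=3,4$. We translate the problem
into a Helly property for cosets in a free product of groups of order two, and
deduce that property from the turning numbers of plane curves.
\end{abstract}

\section{Introduction}

\subsection{Background and motivation}
Fix $n\ge 3$. The Dynkin diagram of type $D_n$ consists of a path
$\delta_2,\delta_3,\ldots,\delta_n$ and one more vertex $\delta_1$ joined to
$\delta_3$. Its \emph{Artin group} $A$ has generators
$\delta_1,\ldots,\delta_n$, with the relation
$\delta_i\delta_j\delta_i=\delta_j\delta_i\delta_j$ for each joined pair and
$\delta_i\delta_j=\delta_j\delta_i$ for each other pair. Write $A_{\hd_i}$ for
the subgroup generated by the $\delta_j$ with $j\ne i$. The \emph{Artin
complex}, or \emph{spherical Deligne complex}, $\Delta$ is the nerve of the
covering of $A$ by the left cosets $aA_{\hd_i}$. The vertex $aA_{\hd_i}$ is
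said to have \emph{type} $\hd_i$.

Such complexes come from the work of Deligne \cite{Del} and Charney--Davis
\cite{CD} on the $K(\pi,1)$-conjecture. Work of Haettel \cite{Hae} and Huang
\cite{Hua4,HuaC} showed that fillings of their 4-cycles and 6-cycles give rise
to non-positive curvature for larger Artin groups. Conditions on these cycles
are also the hypotheses of the recent criteria of Hoda--Huang \cite{HH} and
Goldman--Huang \cite{GH}. A proof of the $K(\pi,1)$-conjecture by other methods
has been announced in \cite{OAI}, but these criteria have geometric conclusions
beyond asphericity. The 6-cycles in type $D_n$ were studied by Huang in
\cite{HuaD}. Our purpose is to reprove his theorems by an elementary argument
which is uniform in $n$.

\subsection{Main results}
Cycles are embedded and lie in the 1-skeleton. A \emph{center} of a 6-cycle is
a common neighbor of its six vertices, and a \emph{quasi-center} is a common
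neighbor of three alternate vertices. The two main theorems of \cite{HuaD} are
the following.

\begin{thm}[=Theorem~\ref{thm:center}]
\label{thm:centerintro}
For every $n\ge3$, a 6-cycle in $\Delta$ with types
$\hd_1,\hd_3,\hd_1,\hd_3,\hd_1,\hd_3$ has a center of type $\hd_2$.
\end{thm}

\begin{thm}[=Corollary~\ref{cor:D4}]
\label{thm:D4intro}
Let $n=4$ and let $c$ be a leaf of the diagram. If three alternate vertices of
a 6-cycle in $\Delta$ have type $\hat c$, then they have a common neighbor.
\end{thm}

We obtain both from a single statement. Order the types by
$\hd_1,\hd_2<\hd_3<\cdots<\hd_n$, leaving $\hd_1$ and $\hd_2$ incomparable. For
vertices $x,y$, write $x<y$ if they are adjacent and $x$ has smaller type than
$y$. Following \cite{HuaD}, a \emph{zigzag} 6-cycle is one of the form
\begin{equation}
\label{eq:zigzag}
x_1<y_1>x_2<y_2>x_3<y_3>x_1 .
\end{equation}

\begin{thm}[=Theorem~\ref{thm:zigzag}]
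\label{thm:zigzagintro}
For every $n\ge 3$, the vertices $y_1,y_2,y_3$ of a zigzag 6-cycle have a
common neighbor of type $\hd_1$ or $\hd_2$.
\end{thm}

This settles the conjecture on zigzag cycles in \cite[Section 7]{HuaD}, and the
conjecture of Haettel recorded there (Corollary~\ref{cor:haettel}). Both are
proved in \cite{HuaD} for $n=3,4$. The article \cite{GH} mentions a companion
paper which verifies cycle conditions for many Artin groups; we have not seen
that paper and cannot compare with it.

\subsection{Discussion of proofs}
In \cite{HuaD}, Theorem~\ref{thm:centerintro} is proved using retractions of
Salvetti complexes, the Lyndon--Sch\"utzenberger theorem, parabolic closures
and the 4-cycle theorem of \cite{Hua4}. Theorem~\ref{thm:D4intro} then takes
three more sections of case analysis for six arcs on a punctured torus. We use
none of these ingredients.

We identify the vertices of types $\hd_1$ and $\hd_2$, taken together, with the
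elements of the free product $G$ of $n$ groups of order two. Every other vertex
then determines a coset in $G$, and we must show that three such cosets which
meet pairwise have a common element. Now $G$ is the deck group of a branched
cover $X$ of a rectangle, and each coset is the set of base points in a convex
region of $X$. If the three regions enclosed a hole, the boundary of the hole
would project to a plane curve with nonzero turning number. If their common
part contained no base point, its projection would be bounded by such a curve.
On the other hand, the pairwise common base points force the turning number of
either curve to be zero.

The algebraic description of $A$ that we use is due to Allcock \cite{All} and
Crisp--Paris \cite{CP}; a version of it also appears in \cite{HuaD}. Our cut
arcs are the cut-curves in the work of Crisp and McCammond presented in
\cite{Hae}, where Haettel also treats the analogous problem in type $B_n$.
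Recording tangent directions by real numbers is the familiar device of grading
a curve, as in \cite{KS}, and Step 2 in Section~\ref{subsec:helly} is the
classical argument for topological Helly theorems. What we add is the
reformulation as a Helly property in $G$, and its proof by turning numbers.

\subsection{Structure of the article}
Section~\ref{sec:prelim} recalls two standard facts. Section~\ref{sec:coset}
attaches a coset to each vertex of $\Delta$, and Section~\ref{sec:helly} proves
the Helly property. The theorems above are deduced in Section~\ref{sec:six},
and Haettel's conjecture in Section~\ref{sec:end}.

\section{Preliminary}
\label{sec:prelim}

\subsection{The Artin group and a free product}
Let $G=\langle t_1,\ldots,t_n\mid t_1^2=\cdots=t_n^2=1\rangle$, and let
$G_k=\langle t_1,\ldots,t_k\rangle$ for $0\le k\le n$. An element of $G$ is
\emph{even} or \emph{odd} according to its word length. Let $\cB$ be the
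$n$-strand braid group, with standard generators
$\sigma_1,\ldots,\sigma_{n-1}$. Artin's action on the free group induces a
parity preserving action of $\cB$ on $G$:
\begin{equation}
\label{eq:action}
\sigma_i(t_i)=t_{i+1},\qquad \sigma_i(t_it_{i+1})=t_it_{i+1},\qquad
\sigma_i(t_j)=t_j\quad (j\ne i,i+1).
\end{equation}
Let $\tau$ be the involution of $A$ which exchanges $\delta_1,\delta_2$ and
fixes the other generators, and put $\widehat A=A\rtimes\langle\tau\rangle$.
The next lemma is known \cite{All,CP}; we include the verification.

\begin{lem}
\label{lem:iso}
There is an isomorphism $\widehat A\to G\rtimes\cB$ with $\tau\mapsto t_1$ and
$\delta_{i+1}\mapsto\sigma_i$ for $1\le i<n$.
\end{lem}

\begin{proof}
Put $s_i=\delta_{i+1}$. After eliminating $\delta_1=\tau s_1\tau$, the group
$\widehat A$ is presented by the braid group relations among the $s_i$ and
\[
\tau^2=1,\qquad [\tau,s_i]=1\quad(i\ge2),\qquad [\tau s_1\tau,s_1]=1 .
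\]
These relations hold for $t_1$ and the $\sigma_i$, the last one because
$t_1\sigma_1t_1=t_1t_2\sigma_1$. So the homomorphism exists.

To invert it, define involutions $u_1=\tau$ and $u_{i+1}=s_iu_is_i^{-1}$. Then
$s_j$ commutes with $u_i$ if $j>i$. It also does if $j<i-1$, since then
$s_j(s_{i-1}\cdots s_1)=(s_{i-1}\cdots s_1)s_{j+1}$. Moreover $s_i$ commutes
with $u_iu_{i+1}$: for $i=1$ this is the last relation above, and conjugation
by $s_is_{i+1}$ takes $(s_i,u_i,u_{i+1})$ to $(s_{i+1},u_{i+1},u_{i+2})$. Thus
the $s_i$ act on the $u_j$ as in \eqref{eq:action}, and $t_i\mapsto u_i$,
$\sigma_i\mapsto s_i$ defines the inverse.
\end{proof}

\subsection{Total turning}
Curves are piecewise smooth, regular and without cusps. The \emph{total
turning} of a curve in an oriented flat surface is the integral of its signed
curvature plus the sum of its signed exterior angles, each taken in
$(-\pi,\pi)$. We need the following case of the Gauss--Bonnet formula. For
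simple closed plane curves it is Hopf's Umlaufsatz \cite{Hopf}.

\begin{lem}
\label{lem:GB}
Suppose a closed disk carries a metric which is flat except at $m\ge0$ interior
cone points of angle $4\pi$. Then its boundary, traversed with the disk on the
left, has total turning $2\pi(1+m)$.
\end{lem}

\begin{proof}
Remove a small round disk about each cone point. What remains is flat and has
Euler characteristic $1-m$, so the total turnings of its boundary curves add up
to $2\pi(1-m)$. Each of the $m$ new curves contributes $-4\pi$.
\end{proof}

\section{Vertices as cosets}
\label{sec:coset}

\begin{definition}
A \emph{cut subgroup} of $G$ is a subgroup $b(G_k)$ with $b\in\cB$ and
$0\le k\le n$. A \emph{cut coset} is a left coset of a cut subgroup.
\end{definition}

Let $v_i$ be the vertex $A_{\hd_i}$ of $\Delta$. By the definition of $\Delta$,
each edge is an $A$-translate of an edge $v_iv_j$, and for $i\ne j$ the
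neighbors of $v_j$ of type $\hd_i$ are the vertices $av_i$ with
$a\in A_{\hd_j}$. The action of $A$ on $\Delta$ extends to
$\widehat A=G\rtimes\cB$, with $\tau$ exchanging $v_1,v_2$ and fixing the other
$v_i$.

Call a vertex \emph{minimal} if its type is $\hd_1$ or $\hd_2$. The group
$\widehat A$ is transitive on minimal vertices. Elements outside $A$ exchange
the two types, so the stabilizer of $v_1$ is $A_{\hd_1}=\cB$. Hence
$g\mapsto gv_1$ is a bijection from $G$ to the set of minimal vertices, and
\emph{we identify these two sets}. Each $t_i$ is conjugate to $\tau$, so the
even elements have type $\hd_1$ and the odd elements have type $\hd_2$. For
$g\in G$ and $b\in\cB$, the element $gb$ acts on minimal vertices by
$h\mapsto g\,b(h)$.

For a vertex $y$, define $N(y)\subset G$ to be $\{y\}$ if $y$ is minimal, and
the set of minimal neighbors of $y$ otherwise.

\begin{prop}
\label{prop:coset}
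Each $N(y)$ is a cut coset. If $y$ has type $\hd_{k+1}$ with $k\ge2$, then
$N(y)=g\,b(G_k)$ for some $g\in G$ and $b\in\cB$. If $x<y$, then
$N(x)\subset N(y)$.
\end{prop}

\begin{proof}
A singleton is a coset of $G_0$. For $k\ge2$, the set
$N(v_{k+1})=A_{\hd_{k+1}}\{v_1,\tau v_1\}$ is the orbit of $v_1$ under
\[
A_{\hd_{k+1}}\rtimes\langle\tau\rangle
=\langle t_1,\ \sigma_i: i\ne k\rangle
=G_k\rtimes\langle\sigma_i: i\ne k\rangle .
\]
So $N(v_{k+1})=G_k$ and $N(gb\,v_{k+1})=g\,b(G_k)$. The last assertion is clear
if $x$ is minimal. Otherwise we translate the edge $xy$ to $v_{j+1}v_{k+1}$
with $2\le j<k$, and it reads $G_j\subset G_k$.
\end{proof}

\section{A Helly property for cut cosets}
\label{sec:helly}

This section is devoted to the following theorem.

\begin{thm}
\label{thm:helly}
Three cut cosets which intersect pairwise have a common element.
\end{thm}

\subsection{Cut arcs and their tangent angles}
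Consider the Euclidean rectangle $R=[0,n+1]\times[-1,1]$, with base point
$o=(0,0)$ on its left side and marked points $P=\{(1,0),\ldots,(n,0)\}$. A
\emph{cut arc} is a smooth embedded oriented arc $\gamma\subset R\setminus P$
from an interior point of the bottom side to an interior point of the top side,
which meets $\partial R$ only at its ends, and transversely. Let $R_\gamma$ be
the closed disk that $\gamma$ cuts off on its left; it contains $o$. Let
$\theta_\gamma\colon\gamma\to\mathbb R$ be the continuous choice of the angle
from the vector $(1,0)$ to the tangent vector of $\gamma$ whose initial value
lies in $(0,\pi)$.

\begin{lem}
\label{lem:angle}
Let $\gamma,\gamma'$ be transverse cut arcs with no common endpoint, and let
$E$ be the component of $R_\gamma\cap R_{\gamma'}$ containing $o$. Then
$|\theta_\gamma(c)-\theta_{\gamma'}(c)|<\pi$ for each
$c\in\gamma\cap\gamma'\cap E$.
\end{lem}

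\begin{proof}
As $E$ is a connected surface with corners, it contains a smooth embedded arc
$u$ from $c$ to $o$ which meets $\partial E$ only at its ends and is not
tangent to $\partial E$ there. Travel from $o$ counterclockwise along
$\partial R$ to the start of $\gamma$, then along $\gamma$ to $c$, then along
$u$ back to $o$. This is a simple closed curve, oriented counterclockwise.

The curve starts in the direction $-\pi/2$, so on arrival at $c$ it has turned
by $\pi/2+\theta_\gamma(c)$. Its exterior angle $\varepsilon$ at $c$ lies in
$(0,\pi)$, because $u$ leaves $\gamma$ to the left. Let $\rho$ be the total
turning of $u$ plus the exterior angle at $o$. Lemma~\ref{lem:GB} gives
\[
\pi/2+\theta_\gamma(c)+\varepsilon+\rho=2\pi .
\]
Using $\gamma'$ and the same arc $u$, we get
$\pi/2+\theta_{\gamma'}(c)+\varepsilon'+\rho=2\pi$ with
$\varepsilon'\in(0,\pi)$ and the same $\rho$. Now subtract.
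\end{proof}

\subsection{Cut cosets as convex regions}
The group $\pi_1(R\setminus P,o)$ has a standard free basis, whose $j$-th loop
approaches $(j,0)$ through the lower half of $R$ and encircles it. Sending this
loop to $t_j$ defines a surjection onto $G$. Let $p\colon X\to R$ be the
associated branched cover, with deck group $G$. It has local degree two over
$P$. The surface $X$ is simply connected, since filling in the branch points
kills the conjugates of the squares of the basis loops. We orient $X$ using
$p$. We choose a lift $\tilde o$ of $o$, and identify $G$ with
$p^{-1}(o)\subset\partial X$ by $g\mapsto g\tilde o$.

Let $\gamma$ be a cut arc. Its \emph{walls} are its lifts to $X$. They form a
locally finite family of disjoint oriented arcs, each of which separates $X$.
Its \emph{regions} are the components of $p^{-1}(R_\gamma)$. Thus two points of
$G$ lie in the same region exactly when no wall separates them. Let $H_\gamma$
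be the image of $\pi_1(R_\gamma\setminus P,o)$ in $G$. By path lifting, the
region containing $g\in G$ meets $G$ in the coset $gH_\gamma$.

Every cut subgroup has the form $H_\gamma$. Indeed, the vertical arc with first
coordinate $k+\frac12$ gives $G_k$. The automorphism \eqref{eq:action} is
induced by a half twist exchanging $(i,0)$ and $(i+1,0)$; see
\cite[Chapter 9]{FM}. So each $b\in\cB$ is induced by a diffeomorphism of
$(R,P)$ fixing $\partial R$, and the image of the vertical arc gives $b(G_k)$.

We put arcs in good position by means of an auxiliary hyperbolic metric. Glue
two copies of a right-angled hyperbolic $(n+4)$-gon along $n+1$ consecutive
sides. The result is a disk with four geodesic sides, four right angles, and
$n$ cone points of angle $\pi$. Identify it with $(R,P)$, diffeomorphically
away from the cone points. The lifted metric makes $X$ a complete, simply
connected hyperbolic surface with locally convex boundary and no cone points.
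Such a surface is isometric to a closed convex subset of $\mathbb H^2$
\cite[Section 1.4]{CEG}. The words \emph{geodesic} and \emph{convex} will refer
to this $G$-invariant metric. Angles and turning will always refer to the
Euclidean metric of $R$ or its pullback to $X$.

\begin{lem}
\label{lem:position}
Given cut subgroups $H_1,H_2,H_3$, there are cut arcs $\gamma_i$ with
$H_{\gamma_i}=H_i$ whose walls are geodesic. They can be chosen pairwise
transverse, with six distinct endpoints, and with
$\gamma_1\cap\gamma_2\cap\gamma_3=\emptyset$.
\end{lem}

\begin{proof}
Let $\ell$ be a wall of a cut arc $\gamma$, and let $\ell'$ be the geodesic
with the same ends. The ends are interior points of different sides of $X$, so
$\ell'$ meets $\partial X$ only there, and transversely. Since $X$ is simply
connected, $\ell$ and $\ell'$ separate the same pairs of points of
$\partial X$. For $g\ne1$ we have $\ell\cap g\ell=\emptyset$. So both ends of
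$g\ell'$ lie strictly on one side of $\ell'$, and $\ell'\cap g\ell'=\emptyset$.
Hence $\ell'$ contains no branch point and projects injectively to a cut arc
$\gamma'$. The walls of $\gamma$ and $\gamma'$ separate the same pairs of
points of $G$, so $H_{\gamma'}=H_\gamma$.

Before straightening $\gamma$ we may slide its ends along their sides, which
does not change $H_\gamma$. So we can make the six endpoints distinct, and then
the geodesics $\gamma_i$ are pairwise transverse. Finally, let one end of a
wall of $\gamma_3$ slide while the other stays fixed. The resulting geodesics
in $X$ are disjoint except at the fixed end, so all but countably many of them
avoid the countable set $p^{-1}(\gamma_1\cap\gamma_2)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:helly}}
\label{subsec:helly}
Let $C_1,C_2,C_3$ be pairwise intersecting cosets of cut subgroups
$H_1,H_2,H_3$. Choose $\gamma_i$ as in Lemma~\ref{lem:position}, and write
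$R_i=R_{\gamma_i}$ and $\theta_i=\theta_{\gamma_i}$. Let $Y_i$ be the region of
$\gamma_i$ with $Y_i\cap G=C_i$, and let $Y_i^\circ$ be $Y_i$ with its walls
removed, an open subset of $X$. Both sets are convex, since they are cut out of
$X$ by disjoint geodesic chords.

For $i\ne j$, let $E_{ij}$ be the component of $R_i\cap R_j$ containing $o$.
The set $Y_i\cap Y_j$ is convex and contains a lift of $o$, so
\begin{equation}
\label{eq:E}
p(Y_i\cap Y_j)\subset E_{ij}.
\end{equation}
A \emph{circuit} is a closed curve in $R$ made of finitely many subarcs of
$\gamma_1,\gamma_2,\gamma_3$, each traversed forwards, which switches from
$\gamma_i$ to $\gamma_j$ only at points of $E_{ij}$.

\begin{claim}
\label{claim:zero}
Every circuit has total turning zero.
\end{claim}

\begin{proof}
The turning along a subarc of $\gamma_i$ is the change in $\theta_i$. At a
switch $c$ from $\gamma_i$ to $\gamma_j$, the exterior angle is congruent to
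$\theta_j(c)-\theta_i(c)$ modulo $2\pi$. Both numbers lie in $(-\pi,\pi)$ by
Lemma~\ref{lem:angle}, so they are equal. The sum of all these terms telescopes
to zero.
\end{proof}

For $\{i,j,k\}=\{1,2,3\}$ pick $g_k\in C_i\cap C_j$, and let $T\subset X$ be
the convex hull of $g_1,g_2,g_3$. The side $[g_j,g_k]$ of $T$ lies in
$Y_i^\circ$.

\medskip
\noindent
\underline{Step 1: the sets $Y_i^\circ$ cover $T$.}
Suppose that $K=T\setminus(Y_1^\circ\cup Y_2^\circ\cup Y_3^\circ)$ is nonempty.
It is compact and misses the sides of $T$. Each point of $K$ lies on at most
two walls bounding the $Y_i$. These are transverse, and near that point $K$ is
the intersection of their closed right sides. So $K$ is a compact surface with
corners. Let $\beta$ be a component of $\partial K$, oriented with $K$ on its
right. It is a simple closed curve which follows walls forwards, and a corner
where it passes from a wall of $Y_i$ to a wall of $Y_j$ lies in $Y_i\cap Y_j$.
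By \eqref{eq:E}, $p\circ\beta$ is a circuit.

On the other hand, $\beta$ avoids the branch points and bounds a disk in $T$.
The pullback of the Euclidean metric to this disk is flat, except at finitely
many cone points of angle $4\pi$. By Lemma~\ref{lem:GB}, the total turning of
$\beta$, which equals that of $p\circ\beta$, is nonzero. This contradicts
Claim~\ref{claim:zero}.

\medskip
\noindent
\underline{Step 2: the sets $Y_i^\circ$ have a common point.}
The sets $U_i=T\cap Y_i^\circ$ are convex, meet pairwise, and form an open
cover of $T$. Since $U_1\cup U_2$ and $U_3$ are connected and $T$ is
contractible, the Mayer--Vietoris sequence shows that $(U_1\cup U_2)\cap U_3$
is connected. It is the union of the nonempty open sets $U_1\cap U_3$ and
$U_2\cap U_3$, so these meet. Thus the open set
$Y_1^\circ\cap Y_2^\circ\cap Y_3^\circ$ is nonempty. Choose a point $q$ in it
which is not a branch point.

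\medskip
\noindent
\underline{Step 3: the sets $Y_i$ have a common point in $G$.}
Let $Q$ be the component of $R_1\cap R_2\cap R_3$ containing $p(q)$. It is a
compact surface with corners. By \eqref{eq:E} we have $p(q)\in E_{ij}$, and
hence $Q\subset E_{ij}$, for all $i\ne j$. If $Q$ missed $\partial R$, then a
component of $\partial Q$, oriented with $Q$ on its left, would be a circuit.
Being a simple closed plane curve, it would have total turning $\pm2\pi$,
contrary to Claim~\ref{claim:zero}. So $Q$ meets $\partial R$.

Each $R_i\cap\partial R$ is an interval containing $o$ in the arc formed by the
bottom, left and top sides of $R$. The intersection of these three intervals is
connected and meets $Q$, so $o\in Q$. Take a path in $Q\setminus P$ from $p(q)$
to $o$, and lift it starting at $q$. The lift stays in each $p^{-1}(R_i)$,
hence in each $Y_i$. Its endpoint belongs to
$Y_1\cap Y_2\cap Y_3\cap G=C_1\cap C_2\cap C_3$. \qed

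\section{Filling six-cycles}
\label{sec:six}

\begin{thm}
\label{thm:zigzag}
For every $n\ge3$, the vertices $y_1,y_2,y_3$ of a zigzag 6-cycle
\eqref{eq:zigzag} have a common neighbor of type $\hd_1$ or $\hd_2$.
\end{thm}

\begin{proof}
Take indices modulo $3$. By Proposition~\ref{prop:coset}, the $N(y_i)$ are cut
cosets and $\emptyset\ne N(x_i)\subset N(y_{i-1})\cap N(y_i)$. By
Theorem~\ref{thm:helly} they have a common element. No $y_i$ is minimal, so
this element is a minimal vertex adjacent to each $y_i$.
\end{proof}

\begin{cor}
\label{cor:D4}
Let $n=4$ and let $c$ be a leaf of the diagram. If three alternate vertices of
a 6-cycle in $\Delta$ have type $\hat c$, then they have a common neighbor.
\end{cor}

\begin{proof}
Applying a symmetry of the diagram, we may take $c=\delta_4$. Every other type
is smaller than $\hd_4$, so the cycle is a zigzag whose vertices $y_i$ are
those of type $\hat c$.
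\end{proof}

\begin{thm}
\label{thm:center}
For every $n\ge3$, a 6-cycle in $\Delta$ with types
$\hd_1,\hd_3,\hd_1,\hd_3,\hd_1,\hd_3$ has a center of type $\hd_2$.
\end{thm}

\begin{proof}
Label the cycle as in \eqref{eq:zigzag}. Theorem~\ref{thm:zigzag} gives an
element $z\in N(y_1)\cap N(y_2)\cap N(y_3)$. By Proposition~\ref{prop:coset},
$N(y_i)=zH_i$ with $H_i=b_i(G_2)$ and $b_i\in\cB$.

We first arrange that $z$ is odd. A subgroup $H=b(G_2)$ is determined by any
even element $h\ne1$ in it, namely
\[
H=\{g\in G: ghg^{-1}=h^{\pm1}\}.
\]
It is enough to check this for $b=1$. Then $h$ is a power of $t_1t_2$, so it is
inverted by $t_1$ and $t_2$. If $g\notin G_2$, then $ghg^{-1}\notin G_2$ by the
normal form in $G_2*\langle t_3,\ldots,t_n\rangle$.

Now suppose $z$ is even. Whenever $x_i\ne z$, the element $z^{-1}x_i$ is a
nontrivial even element of $H_{i-1}\cap H_i$, so $H_{i-1}=H_i$. The $x_i$ are
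distinct, so this happens for at least two values of $i$. Thus $H_1=H_2=H_3$,
and we may replace $z$ by the odd element $z\,b_1(t_1)$.

So $z$ has type $\hd_2$ and is adjacent to each $y_i$. To see that it is
adjacent to $x_i$, translate by $A$ so that $y_i=v_3$. As $\delta_1$ and
$\delta_2$ are central in $A_{\hd_3}$, we then have $x_i=\delta_1^rA_{\hd_1}$
and $z=\delta_2^sA_{\hd_2}$ for some integers $r,s$. Both cosets contain
$\delta_1^r\delta_2^s$.
\end{proof}

\section{Ending remarks}
\label{sec:end}

Haettel's conjecture, as stated in \cite[Section 7]{HuaD}, concerns the
following ordered set $V$. Its elements are the vertices of $\Delta$, together
with the midpoints of the edges joining two minimal vertices. The relation $<$
is extended by placing a midpoint above the two ends of its edge, and below
each vertex which spans a triangle with that edge.

\begin{cor}
\label{cor:haettel}
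For every $n\ge3$, three elements of $V$ which pairwise have a lower bound have
a common lower bound.
\end{cor}

\begin{proof}
For a midpoint $y$, let $N(y)$ be the set of ends of its edge. This is an
$A$-translate of $\{v_1,v_2\}=G_1$, so it is a cut coset. For every $y\in V$,
the cut coset $N(y)$ is now the set of minimal vertices $\le y$, and $x\le y$
still implies $N(x)\subset N(y)$. Apply Theorem~\ref{thm:helly}.
\end{proof}

\begin{remark}
The proofs of Theorem~\ref{thm:zigzag} and Corollary~\ref{cor:D4} allow
repeated vertices. The proof of Theorem~\ref{thm:center} needs only the $x_i$
to be distinct, and some such assumption is necessary. For $n\ge4$ and
$b=(\sigma_1\sigma_2\sigma_3)^2$ we have
$N(v_3)\cap N(bv_3)=\langle t_1,t_2\rangle\cap\langle t_3,t_4\rangle=\{1\}$. So
the closed walk $v_1,v_3,v_1,bv_3,v_1,v_3$ has no center of type $\hd_2$.
\end{remark}

\begin{remark}
In \cite[Section 3]{HuaD}, Theorem~\ref{thm:center} is combined with
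\cite{Hua4} and a criterion of Goldman to show that the subcomplex spanned by
the types $\hd_1,\hd_2,\hd_3$ is CAT$(1)$ in the Moussong metric, extending
Charney's theorem for $n=3$ \cite{Cha}. That deduction is unchanged, and we do
not repeat it.
\end{remark}

\end{document}
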